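\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\PSp{\mathrm{PSp}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\diag{\operatorname{diag}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\lev{\mathfrak{l}}

\begin{document}

\title[Unimodular equations in complex Lie groups]{Unimodular equations without solutions in complex Lie groups and matrix rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
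We show that the Gerstenhaber--Rothaus theorem, which solves non-singular equations in compact connected Lie groups, holds for a connected complex Lie group if and only if the group is nilpotent. In every other case, including $\GL_n(\C)$ and $\PGL_n(\C)$ for all $n\geq 2$, some equation $x^2a=cx$ has no solution. For matrices, our equation remains unsolvable after any extension of scalars, commutative or not.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Equations over groups are a subject in which topology often supplies the solutions that algebra asks for. The model is the theorem of Gerstenhaber and Rothaus \cite{GR}: in a compact connected Lie group, every equation
\[
g_0x^{n_1}g_1x^{n_2}\cdots x^{n_k}g_k=1,\qquad n_1+\cdots+n_k\neq 0,
\]
has a solution. Such an equation is called \emph{non-singular}, and it is called \emph{unimodular} if $n_1+\cdots+n_k=\pm1$. The theorem implies the Kervaire--Laudenbach conjecture for finite groups and, as Pestov observed \cite{Pestov}, for all hyperlinear groups. The corresponding problems for algebraic groups are surveyed in \cite{GKP}.

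In this paper we determine the complex Lie groups for which the Gerstenhaber--Rothaus theorem is true. For a connected reductive group, the compact case shows that the left hand side of a non-singular equation is a dominant map, so the question is whether it is onto. The classical obstruction comes from power maps: $x^2=g$ is unsolvable for some $g\in\SL_2(\C)$, and Chatterjee \cite{Chatterjee} and Steinberg \cite{Steinberg} determined when power maps are surjective. This obstruction says nothing about unimodular equations. It also says nothing about $\GL_n(\C)$ and $\PGL_n(\C)$, where every element has roots of every order, and to our knowledge the question has been open for these groups even when $n=2$. We prove the following.

\begin{theorem}\label{main}
For a connected complex Lie group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is nilpotent,
\item every non-singular system of equations over $G$ has a solution in $G$,
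\item every unimodular equation over $G$ has a solution in $G$,
\item for all $a,c\in G$, the equation $x^2a=cx$ has a solution in $G$.
\end{enumerate}
In particular, the Gerstenhaber--Rothaus theorem fails for every non-abelian connected complex reductive group.
\end{theorem}

\begin{remark}
The equation in $(4)$ is as short as possible. A non-singular equation with at most two occurrences of $x^{\pm1}$ is equivalent to $x=g$ or to $(xa)^2=g$, and these are solvable in $\GL_n(\C)$.
\end{remark}

In our examples $a$ lies in a conjugacy class of small dimension. The equation then becomes a system of linear equations for $xax^{-1}$, once one or two scalar parameters are fixed, and these parameters have finitely many possible values. We choose $c$ so that each value leads to a contradiction. For $\GL_n$ the argument does not use commutativity of the scalars, and gives a stronger statement.

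\begin{theorem}\label{ring}
Let $R$ be a nonzero associative unital ring with a central element $\kappa$ satisfying $\kappa^2-\kappa+1=0$, and let $n\geq2$. Put
\[
a=\begin{pmatrix}\kappa&1\\0&1\end{pmatrix}\oplus I_{n-2},\qquad c=\diag(1,\kappa,\ldots,\kappa).
\]
Then $x^2a=cx$ has no solution in $\GL_n(R)$.
\end{theorem}

Over $\C$ both coefficients have order $6$, so each of them separately is unitary for some Hermitian form. Theorem \ref{ring} shows that the analogue of the Kervaire--Laudenbach conjecture for invertible elements of associative algebras is false, and that there is no approximate Gerstenhaber--Rothaus theorem for the rank metric (Corollary \ref{algebras}). Pestov's argument therefore does not carry over directly to the linear sofic groups of \cite{AP}.

The closest earlier result is due to Klyachko, Mikheenko and Olshanskii \cite{KMO}. They show that a finitely generated solvable group contains a solution of every unimodular equation if and only if it is nilpotent, and they prove a similar statement for Lie algebras. Solvability in divisible nilpotent groups goes back to Shmel'kin \cite{Shmelkin}. An equation over an affine group can be made unsolvable by making the coefficient of its linear part vanish; this device is used by Hillar, Levine and Rhea \cite{HLR}. It removes the solutions in a Borel subgroup, and our task is to remove all the other solutions at the same time.

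Klyachko and Thom \cite{KT} extended the topological method on special unitary groups to certain equations in two variables with exponent sums zero. For algebraic groups, dominance with generic coefficients is proved in \cite{GKP2}, lower bounds for the dimension of the image are given in \cite{AS}, and sufficient conditions for surjectivity on $\GL_n(\C)$ with a single coefficient are given in \cite{single}. Corollary \ref{content} shows that no condition on the underlying coefficient-free word can guarantee surjectivity on a complex semisimple group. We do not address the surjectivity of word maps without coefficients \cite{KKP}, nor the classification for real Lie groups.

\section{Background on equations and long root elements}\label{background}

This section fixes terminology, records two reductions, and recalls the property of long root vectors that is needed in Section \ref{levi}.

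\subsection{Equations over a group}

Let $F_r$ be the free group on $x_1,\ldots,x_r$. An \emph{equation} over $G$ is an expression $w=1$ with $w\in G*F_r$. The \emph{content} of $w$ is its image in $F_r$. A system $w_1=\cdots=w_r=1$ is \emph{non-singular} if the $r\times r$ matrix of exponent sums of $x_j$ in $w_i$ has nonzero determinant.

For $a,c\in G$ we write $E(a,c)$ for the unimodular equation $x^2a=cx$. We always use it in the form
\begin{equation}\label{xy}
xy=c,\qquad y=xax^{-1}.
\end{equation}

\begin{definition}
A pair $(a,c)\in G\times G$ is \emph{obstructed in $G$} if $E(a,c)$ has no solution in $G$.
\end{definition}

\begin{lemma}\label{reductions}
The following hold:
\begin{enumerate}
\item if a quotient of $G$ has an obstructed pair, then so does $G$,
\item if $(a,c)$ is obstructed in $\GL_n(\C)$, then its image is obstructed in every subgroup of $\PGL_n(\C)$ that contains it.
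\end{enumerate}
\end{lemma}

\begin{proof}
For $(1)$, take any lift of the pair. For $(2)$, if $x^2a=\lambda cx$ with $\lambda\in\C^*$, then $\lambda^{-1}x$ solves $E(a,c)$.
\end{proof}

\subsection{Long root vectors}

Let $G$ be a complex simple algebraic group with Lie algebra $\g$. A \emph{long root vector} is an element of the adjoint orbit of a nonzero $e_\theta\in\g_\theta$, where $\theta$ is a long root. Its exponential is a \emph{long root element}. In $\SL_n$ and $\Sp_{2n}$ the long root elements are the transvections. The next lemma is the standard fact that long root vectors are extremal, see \cite{CSUW}.

\begin{lemma}\label{extremal}
There is an invariant bilinear form $f$ on $\g$ such that, for every long root vector $Y$ and every $A\in\g$,
\begin{equation}
\Ad(\exp(-Y))A=A+[A,Y]+f(Y,A)Y.
\end{equation}
\end{lemma}

\begin{proof}
Every root $\beta\neq-\theta$ has $\langle\beta,\theta^\vee\rangle\geq-1$, so $\beta+2\theta$ is not a weight of $\g$. Neither is $2\theta$. Hence $(\ad e_\theta)^2$ has image in $\C e_\theta$ and vanishes on the orthogonal complement of $e_\theta$ for the Killing form. Thus $\frac12(\ad e_\theta)^2A=f(e_\theta,A)e_\theta$ for a fixed multiple $f$ of the Killing form, and $(\ad e_\theta)^3=0$. This proves the formula for $Y=e_\theta$, and conjugation gives the general case.
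\end{proof}

\section{The construction for $\GL_n$}\label{gln}

Here we rewrite $E(a,c)$ when $a-1$ has rank one, and then prove Theorem \ref{ring}. The rewritten equations are used again in Section \ref{inert}.

\subsection{Coefficients of rank one}

Let $R$ be a unital ring, $v\in R^n$ a column and $\psi$ a row. Suppose that $\kappa=1+\psi v$ is a central unit, and put $a=1+v\psi$. To $x\in\GL_n(R)$ we attach a column, a row and two scalars:
\begin{equation}\label{data}
\xi=xv,\qquad \varphi=\psi x^{-1},\qquad p=\varphi v,\qquad q=\psi\xi.
\end{equation}

\begin{lemma}\label{rankone}
If $x$ solves $E(a,c)$, then
\begin{equation}\label{linear}
c^{-1}\xi+\kappa^{-1}\xi p=v,\qquad \varphi c-q\varphi=\psi,\qquad \varphi\xi=\kappa-1.
\end{equation}
\end{lemma}

\begin{proof}
The last equation is $\varphi\xi=\psi v$. In (\ref{xy}) we have $y=1+\xi\varphi$, so $y\xi=\kappa\xi$ and $x\xi=\kappa^{-1}c\xi$. Applying $xy=c$ to $v$ gives $\xi+\kappa^{-1}c\xi p=cv$, which is the first equation. Multiplying $xy=c$ on the left by $\varphi$ gives $\psi+q\varphi=\varphi c$, which is the second.
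\end{proof}

\subsection{An equation with no solution over any ring}

\begin{proof}[Proof of Theorem \ref{ring}]
We have $\kappa(\kappa-1)=-1$, so $\kappa$ is a unit. The matrix $a$ is $1+v\psi$ with $v=(1,0,\ldots,0)^T$ and $\psi=(\kappa-1,1,0,\ldots,0)$. Suppose that $x$ is a solution. Then $p=\varphi_1$ and $q=(\kappa-1)\xi_1+\xi_2$. Put $r=1+p$. The first two coordinates of the first two equations in (\ref{linear}) read
\begin{equation}\label{four}
\xi_1(\kappa+p)=\kappa,\qquad \xi_2r=0,\qquad qp=r-\kappa,\qquad (\kappa-q)\varphi_2=1.
\end{equation}

We compute $qr(\kappa+p)$ in two ways. Since $r$ commutes with $\kappa+p$, the first two relations in (\ref{four}) give
\[
qr(\kappa+p)=(\kappa-1)\xi_1(\kappa+p)r=-r.
\]
Since $r(\kappa+p)=\kappa+p(r+\kappa)$, the third relation gives
\[
qr(\kappa+p)=\kappa q+(r-\kappa)(r+\kappa).
\]
Comparing these, we obtain
\begin{equation}\label{rr}
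\kappa(\kappa-q)=r+r^2.
\end{equation}

The third relation also gives $(\kappa-q)p=(\kappa-1)r$. Multiplying (\ref{rr}) on the right by $p=r-1$ therefore yields $-r=r^3-r$, that is, $r^3=0$. On the other hand, (\ref{rr}) and the fourth relation show that $rs=1$ for $s=\kappa^{-1}(1+r)\varphi_2$. Hence $1=r^3s^3=0$, a contradiction.
\end{proof}

\begin{corollary}\label{typeA}
The groups $\GL_n(\C)$ and $\PGL_n(\C)$, $n\geq2$, and the affine group $\C\rtimes\C^*$ have obstructed pairs.
\end{corollary}

\begin{proof}
Apply Theorem \ref{ring} and Lemma \ref{reductions}(2). The affine group is the upper triangular subgroup of $\PGL_2(\C)$, which contains the images of $a$ and $c$.
\end{proof}

\begin{corollary}\label{algebras}
Let $k$ be a field containing a root $\kappa$ of $\kappa^2-\kappa+1$, and let $a,c\in\GL_2(k)$ be as in Theorem \ref{ring}. Then:
\begin{enumerate}
\item no $k$-algebra containing $M_2(k)$ as a unital subalgebra has an invertible element $x$ with $x^2a=cx$,
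\item there is $\varepsilon>0$ such that $x^2(a\otimes I_m)-(c\otimes I_m)x$ has rank at least $\varepsilon m$ for all $m$ and all $x\in\GL_{2m}(k)$.
\end{enumerate}
\end{corollary}

\begin{proof}
An algebra as in $(1)$ is $M_2(R)$, where $R$ is the centralizer of $M_2(k)$, so Theorem \ref{ring} applies. Since $M_2(k)$ is simple, it follows that $x^2a-cx$ generates the unit ideal of the free product $M_2(k)*_kk[x,x^{-1}]$. Write $1=\sum_{j=1}^Nu_j(x^2a-cx)u_j'$ in this free product. Evaluating in $M_{2m}(k)$ and taking ranks proves $(2)$ with $\varepsilon=2/N$.
\end{proof}

\section{Reflections and transvections}\label{inert}

The matrix $a$ of Theorem \ref{ring} is not suited to the other simple groups. We now construct obstructed pairs in which $a$ is an orthogonal reflection or a transvection. From here on the scalars are complex numbers.

\subsection{Inert summands}

Let $a=1+v\psi$ and $c$ lie in $\GL(V)$, and let $V=V_0\oplus V_1$ be a $c$-invariant decomposition. The subscript $0$ denotes the component of a vector in $V_0$, or the restriction of a functional or operator to $V_0$.

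\begin{definition}
The summand $V_1$ is \emph{inert} if it is a direct sum of eigenspaces $W_z$ of $c|_{V_1}$, and for each eigenvalue $z$ the component $v_z\in W_z$ of $v$ and the restriction $\psi_z=\psi|_{W_z}$ satisfy
\[
v_z\neq0,\qquad \psi_z\neq0,\qquad \psi_zv_z=0.
\]
\end{definition}

An inert summand excludes some values of $q$ and leaves the equations on $V_0$ unchanged.

\begin{lemma}\label{inertlemma}
Suppose that $V_1$ is inert and that $x\in\GL(V)$ solves $E(a,c)$. In the notation (\ref{data}):
\begin{enumerate}
\item $q$ is not an eigenvalue of $c|_{V_1}$,
\item $(c_0^{-1}+p/\kappa)\xi_0=v_0$ and $\varphi_0(c_0-q)=\psi_0$,
\item $\varphi_0v_0=p$, $\psi_0\xi_0=q$ and $\varphi_0\xi_0=\kappa-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(2)$ is the $V_0$-component of (\ref{linear}). The $W_z$-component reads $(z^{-1}+p/\kappa)\xi_z=v_z$ and $(z-q)\varphi_z=\psi_z$. The right hand sides are nonzero. Hence $q\neq z$, the vector $\xi_z$ is a multiple of $v_z$, and $\varphi_z$ is a multiple of $\psi_z$. It follows that $\varphi_zv_z=\psi_z\xi_z=\varphi_z\xi_z=0$, which gives $(3)$.
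\end{proof}

\subsection{Odd orthogonal groups}

\begin{proposition}\label{typeB}
For $n\geq2$, the group $\SO_{2n+1}(\C)$ has an obstructed pair.
\end{proposition}

\begin{proof}
Choose $e_1,e_2,f_1,f_2\in V=\C^{2n+1}$ with $(e_i,f_j)=\delta_{ij}$ and $(e_i,e_j)=(f_i,f_j)=0$. Let $V_1$ be their span, let $V_0=V_1^\perp$, and take $v_0\in V_0$ with $(v_0,v_0)=1$. Let $c\in\SO(V)$ act by $1$ on $V_0$, by $2$ on $e_1,e_2$, and by $\frac12$ on $f_1,f_2$. Put
\[
v=v_0+e_1+f_2,\qquad \psi=-2(v,\cdot).
\]
Then $(v,v)=1$, so $a=1+v\psi$ is an orthogonal reflection and $\kappa=-1$. The summand $V_1$ is inert, because $\psi$ vanishes on $e_1,f_2$ and is nonzero on $e_2,f_1$.

Suppose that $E(a,c)$ has a solution in $\GL(V)$. By Lemma \ref{inertlemma} we have $(1-p)\xi_0=v_0$ and $(1-q)\varphi_0=\psi_0$. Since $\psi_0v_0=\varphi_0\xi_0=-2$, we get
\[
(1-p)q=-2,\qquad (1-q)p=-2,\qquad (1-p)(1-q)=1.
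\]
The first two equations give $p=q\neq0$, and the third then gives $q=2$. This contradicts Lemma \ref{inertlemma}(1). Thus $(a,c)$ is obstructed in $\GL(V)$. Replacing $x$ by $-x$ shows that $(-a,c)$ is obstructed as well, and $-a\in\SO(V)$.
\end{proof}

\subsection{Transvections}

\begin{proposition}\label{transvections}
Each of $\PGL_4(\C)$ and $\PSp_6(\C)$ has an obstructed pair $(a,c)$ in which $a$ is a long root element.
\end{proposition}

\begin{proof}
Put $z=1/\sqrt3$. Let $V_0=\C^2$, and let $c_0\in\SL(V_0)$ have trace $\sqrt3$. In both cases we choose $v$ and $\psi$ so that
\begin{equation}\label{core}
\psi_0v_0=0,\qquad \psi_0c_0v_0=z^3,
\end{equation}
and so that $V_1$ is inert, with $z$ among the eigenvalues of $c|_{V_1}$.

For $\PGL_4$, let $c$ act by $z$ on $V_1=\C^2$. Take a nonzero $v_z\in V_1$ and a nonzero functional $\psi_z$ vanishing on it. Take any $v_0$ that is not an eigenvector of $c_0$, and let $\psi_0$ be determined by (\ref{core}).

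For $\PSp_6$, let $V=V_0\oplus V_1$ be an orthogonal sum of symplectic spaces, with form $\omega$ and a symplectic basis $e_1,e_2,f_1,f_2$ of $V_1$. Let $c$ act by $z$ on $e_1,e_2$ and by $z^{-1}$ on $f_1,f_2$. As $c_0$ is not scalar, there is $v_0\in V_0$ with $\omega(v_0,c_0v_0)=z^3$. Put $v=v_0+e_1+f_2$ and $\psi=\omega(v,\cdot)$.

In both cases $\psi v=0$, so $a=1+v\psi$ is a transvection and $\kappa=1$. In the second case $a$ and $c$ are symplectic. By Lemma \ref{reductions}(2), it is enough to show that $E(a,c)$ has no solution in $\GL(V)$.

Suppose that it has one. Multiply the two equations of Lemma \ref{inertlemma}(2) by $c_0+p$ and $c_0^{-1}-q$ respectively. Since $c_0+c_0^{-1}=\sqrt3$, this gives
\begin{equation}\label{CH}
(1+\sqrt3\,p+p^2)\xi_0=(c_0+p)v_0,\qquad (1-\sqrt3\,q+q^2)\varphi_0=\psi_0(c_0^{-1}-q).
\end{equation}
By (\ref{core}) we have $\psi_0c_0^{-1}v_0=-z^3$. The relation $\varphi_0\xi_0=0$ now yields
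\[
0=\psi_0(c_0^{-1}-q)(c_0+p)v_0=-z^3(p+q),
\]
so $p=-q$. Applying $\psi_0$ to the first equation of (\ref{CH}), we find $q(1-\sqrt3\,q+q^2)=z^3$. This says $(q-z)^3=0$, which contradicts Lemma \ref{inertlemma}(1).
\end{proof}

\section{From a Levi subgroup to the whole group}\label{levi}

An equation with no solution in a subgroup may acquire one in a larger group. We show that for a Levi subgroup and a long root element $a$, this can be prevented by multiplying $c$ by a central element of the subgroup.

\begin{proposition}\label{leviprop}
Let $G$ be a complex simple algebraic group, and let $L\subset G$ be a Levi subgroup with Lie algebra $\lev$ and connected center $S$. Let $A\in\lev$ be a long root vector of $\g$, let $a=\exp A$, and let $c\in L$. If the image of $(a,c)$ is obstructed in $L/Z(L)$, then $(a,cz)$ is obstructed in $G$ for all $z$ in a nonempty Zariski-open subset of $S$.
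\end{proposition}

\begin{proof}
Suppose that $x\in G$ solves $E(a,cz)$, and put $Y=\Ad(x)A$ and $s=f(Y,A)$. By (\ref{xy}) we have $x=cz\exp(-Y)$. Applying this to $A$ and using Lemma \ref{extremal}, we obtain
\begin{equation}\label{adjoint}
\big(\Ad(cz)^{-1}-\ad A-s\big)Y=A.
\end{equation}
Decompose $\g=\lev\oplus\bigoplus_{\beta\neq1}\g^\beta$ according to the characters $\beta$ of $S$, and write $Y=Y_0+\sum Y_\beta$ with $Y_0\in\lev$. The operators $\Ad(c)$ and $\ad A$ preserve each summand, and each $\g^\beta$ is orthogonal to $\lev$ for $f$.

Let $K$ be the restriction of $\Ad(c)^{-1}-\ad A$ to $\lev$. The $\lev$-component of (\ref{adjoint}) gives
\[
(K-s)Y_0=A,\qquad s=f(Y_0,A).
\]
So either $s$ is an eigenvalue of $K$, or $s=f((K-s)^{-1}A,A)$. The right hand side of the last equation is a rational function of $s$ that vanishes at infinity, so the equation has finitely many roots. Hence $s$ belongs to a finite set $\Sigma$ that depends on neither $x$ nor $z$.

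The $\g^\beta$-component of (\ref{adjoint}) is
\[
\big(\beta(z)^{-1}\Ad(c)^{-1}-\ad A-s\big)Y_\beta=0.
\]
For each $s\in\Sigma$, the determinant of this operator on $\g^\beta$ is a nonzero polynomial in $\beta(z)^{-1}$, because $\Ad(c)$ is invertible. The character $\beta$ is non-constant on $S$. Thus there is a nonempty open subset of $S$ on which these finitely many determinants are all nonzero.

For $z$ in this subset every $Y_\beta$ vanishes. Then $Y\in\lev$ and $x=cz\exp(-Y)\in L$. The image of $x$ solves $E(a,c)$ in $L/Z(L)$, contrary to hypothesis.
\end{proof}

\begin{corollary}\label{typeCDEF}
Every complex simple algebraic group of type $C_n$ $(n\geq3)$, $D_n$ $(n\geq4)$, $E_6$, $E_7$, $E_8$ or $F_4$ has an obstructed pair.
\end{corollary}

\begin{proof}
In types $D$ and $E$ all roots are long, and the Dynkin diagram has a subdiagram $A_3$. In types $C_n$ and $F_4$ it has a subdiagram $C_3$, whose long roots are long roots of $G$. The corresponding Levi subgroup has $L/Z(L)\cong\PGL_4(\C)$ or $\PSp_6(\C)$. Take the pair of Proposition \ref{transvections}, lift its long root vector to $[\lev,\lev]$ and its second entry to $L$, and apply Proposition \ref{leviprop}.
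\end{proof}

\section{The group $G_2$}\label{g2}

The only type left is $G_2$. Here we take $a$ of order $3$ with centralizer $\SL_3$, and work in the seven-dimensional representation.

\subsection{The cross product}

Let $V$ be the space of trace zero complex octonions, with $(u,u')=\frac12(uu'+u'u)$ and $u\times u'=\frac12(uu'-u'u)$. Zorn's vector matrices give a basis $e_0,e_1,e_2,e_3,f_1,f_2,f_3$. Up to symmetry and antisymmetry, the nonzero pairings and products of basis vectors are
\begin{gather*}
(e_0,e_0)=1,\qquad (e_i,f_i)=\tfrac12,\qquad e_0\times e_i=e_i,\qquad e_0\times f_i=-f_i,\\
e_i\times f_i=\tfrac12e_0,\qquad e_i\times e_j=f_k,\qquad f_i\times f_j=-e_k,
\end{gather*}
where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. The group $G_2$ preserves both operations and is transitive on $\{v\in V:(v,v)=1\}$, see \cite{SV}. It contains the torus that fixes $e_0$, multiplies $e_i$ by $t_i$ and multiplies $f_i$ by $t_i^{-1}$, where $t_1t_2t_3=1$.

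Put $\delta=\sqrt{-3}$. For $(v,v)=1$ define
\begin{equation}\label{av}
a_v(u)=-\tfrac12u+\tfrac32(v,u)v+\tfrac{\delta}{2}\,v\times u.
\end{equation}
The map $a_{e_0}$ is the torus element with $t_1=t_2=t_3=(-1+\delta)/2$, and its inverse is $a_{-e_0}$. Also $ga_vg^{-1}=a_{gv}$ for $g\in G_2$. By transitivity, $a_v\in G_2$ and $a_v^{-1}=a_{-v}$ for every such $v$.

\subsection{An obstructed pair}

Let $v=e_0+e_1+f_2$, so that $(v,v)=1$. Put $\gamma=(3+\delta)/2$, and let $c^{-1}$ be the torus element with $(t_1,t_2,t_3)=(\gamma,\gamma,\gamma^{-2})$.

\begin{proposition}\label{typeG}
The pair $(a_v,c)$ is obstructed in $G_2$.
\end{proposition}

\begin{proof}
Suppose that $x\in G_2$ is a solution, and put $\xi=xv$ and $t=\frac32(\xi,v)$. Then $(\xi,\xi)=1$, and (\ref{xy}) gives $c^{-1}\xi=a_\xi^{-1}v$. By (\ref{av}) this is
\begin{equation}\label{g2lin}
c^{-1}\xi-\tfrac\delta2\,v\times\xi-t\xi=-\tfrac12v.
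\end{equation}
Write $\xi=ze_0+\sum p_ie_i+\sum q_if_i$. The multiplication table gives
\[
(e_1+f_2)\times\xi=\tfrac12(q_1-p_2)e_0-(z+q_3)e_1+q_1e_3+(z-p_3)f_2+p_2f_3.
\]
We have $\gamma^{-1}=(3-\delta)/6$, $\gamma^2=(3+3\delta)/2$ and $\gamma^{-2}=(1-\delta)/6$. The seven coordinates of (\ref{g2lin}) and the definition of $t$ are therefore
\begin{align}
(\tfrac32-t)p_2&=0, & (\tfrac12+\tfrac\delta3-t)q_1&=0,\label{r1}\\
(1-t)z&=\tfrac\delta4(q_1-p_2)-\tfrac12, & z+\tfrac12(q_1+p_2)&=\tfrac23t,\label{r2}\\
(\tfrac16-\tfrac{2\delta}3-t)p_3&=\tfrac\delta2q_1, & (\tfrac32+2\delta-t)q_3&=\tfrac\delta2p_2,\label{r3}\\
(\tfrac32-t)p_1&=-\tfrac\delta2(z+q_3)-\tfrac12, & (\tfrac12+\tfrac\delta3-t)q_2&=\tfrac\delta2(z-p_3)-\tfrac12.\label{r4}
\end{align}

Suppose first that $t=\frac32$. Then $q_1=0$ by (\ref{r1}). Equations (\ref{r2}) become $z=1+\frac\delta2p_2$ and $z=1-\frac12p_2$, so $p_2=0$ and $z=1$. By (\ref{r3}) we have $q_3=0$. The first equation of (\ref{r4}) now reads $\delta=-1$, which is false.

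Suppose next that $t=\frac12+\frac\delta3$. Then $p_2=0$ by (\ref{r1}). Equations (\ref{r2}) and the first equation of (\ref{r3}) have the unique solution
\[
z=\tfrac{2\delta}3-1,\qquad q_1=\tfrac83-\tfrac{8\delta}9,\qquad p_3=\tfrac{2\delta-10}7.
\]
Hence $z-p_3=(9+8\delta)/21$. But the second equation of (\ref{r4}) requires $z-p_3=-\delta/3$.

For any other $t$ we have $p_2=q_1=0$. Equations (\ref{r2}) give $t=\frac32z$ and $(z-1)(3z+1)=0$. As $t\neq\frac32$, we get $z=-\frac13$ and $t=-\frac12$. Then $p_3=q_3=0$ by (\ref{r3}), so $(\xi,\xi)=z^2+\sum p_iq_i=\frac19$. This contradicts $(\xi,\xi)=1$.
\end{proof}

\section{Connected complex Lie groups}\label{classification}

We now assemble the examples to prove Theorem \ref{main}, and deduce a statement for equations in several variables.

\begin{lemma}\label{quotient}
A connected complex Lie group $G$ that is not nilpotent maps onto a simple group of adjoint type or onto $\C\rtimes\C^*$.
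\end{lemma}

\begin{proof}
For every quotient $\h$ of the Lie algebra of $G$, the adjoint action maps $G$ onto the group of inner automorphisms of $\h$. This group is $\C\rtimes\C^*$ if $\h$ is non-abelian of dimension two. So it suffices to find a quotient that is simple, or non-abelian of dimension two. If the Lie algebra is not solvable, it has a simple quotient.

Otherwise let $\h$ be a non-nilpotent quotient of least dimension. By Lie's theorem, $\h$ has an ideal $\C e$, with $[h,e]=\lambda(h)e$ for a character $\lambda$. The algebra $\h/\C e$ is nilpotent and $\h$ is not, so $\lambda\neq0$. Choose $h$ with $\lambda(h)=1$. Then $\h=\h_0\oplus\C e$, where the generalized null space $\h_0$ of $\ad h$ is a subalgebra. The space $\h_0\cap\ker\lambda$ is an ideal of $\h$, and the quotient by it is non-abelian of dimension two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are immediate.

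For $(1)\Rightarrow(2)$ we use the usual induction on $\dim G$. Let $w_1=\cdots=w_r=1$ be a non-singular system with exponent matrix $M$. If $G\neq1$, the identity component $Z$ of its center has positive dimension. Solve the system in $G/Z$ and lift the solution to $(x_j)\in G^r$, so that each $w_i$ takes a value in $Z$. Replacing $x_j$ by $x_ju_j$ with $u_j\in Z$ multiplies this value by $\prod_ju_j^{M_{ij}}$. The group $Z$ is divisible and $\det M\neq0$, so $M$ acts surjectively on $Z^r$. A suitable choice of the $u_j$ therefore gives a solution.

For $(4)\Rightarrow(1)$, suppose that $G$ is not nilpotent. By Lemmas \ref{quotient} and \ref{reductions}(1), it is enough to find obstructed pairs in $\C\rtimes\C^*$ and in the simple groups of adjoint type. Corollary \ref{typeA} treats $\C\rtimes\C^*$ and type $A$, Proposition \ref{typeB} treats type $B$, Corollary \ref{typeCDEF} treats types $C$, $D$, $E$ and $F$, and Proposition \ref{typeG} treats $G_2$.
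\end{proof}

\begin{corollary}\label{content}
Let $G$ be a connected complex Lie group that is not nilpotent, and let $w_0\in F_r$ be any word. There is $w\in G*F_r$ with content $w_0$ such that the map $w:G^r\to G$ omits the value $1$.
\end{corollary}

\begin{proof}
Take $w=w_0^2\,a\,w_0^{-1}c^{-1}$ for an obstructed pair $(a,c)$.
\end{proof}

\section{Example}

The case $n=2$ of Theorem \ref{ring} shows where the solutions go. Consider the family
\[
a=\begin{pmatrix}\kappa&1\\0&1\end{pmatrix},\qquad c=\begin{pmatrix}1&0\\0&\gamma\end{pmatrix},\qquad \kappa,\gamma\in\C\setminus\{0,1\}.
\]
The second coordinate of the first equation in (\ref{linear}) is $\xi_2(\gamma^{-1}+p/\kappa)=0$. For general $(\kappa,\gamma)$, the two alternatives $\xi_2=0$ and $p=-\kappa/\gamma$ lead to the solutions
\[
x'=\begin{pmatrix}\dfrac1\kappa&\dfrac{-1}{\kappa(\kappa\gamma-\kappa+1)}\\[3mm]0&\gamma\end{pmatrix},\qquad
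x''=\frac1{\gamma-1}\begin{pmatrix}\gamma&\dfrac{-\gamma}{\gamma-\kappa}\\[3mm]\dfrac{(\gamma-\kappa)(\kappa\gamma-\gamma+1)}\kappa&\dfrac{\gamma(\gamma-\kappa-1)}\kappa\end{pmatrix}.
\]

The triangular solution $x'$ goes to infinity along the curve $\kappa\gamma-\kappa+1=0$. This is the obstruction seen in the affine group, and at a general point of this curve $x''$ still solves the equation in $\GL_2(\C)$. The solution $x''$ goes to infinity along the line $\gamma=\kappa$. The curve and the line meet where $\gamma=\kappa$ and $\kappa^2-\kappa+1=0$, and these are the coefficients of Theorem \ref{ring}.

\begin{thebibliography}{CSUW}

\bibitem[AP]{AP} G. Arzhantseva and L. P\u{a}unescu, \emph{Linear sofic groups and algebras}, Trans. Amer. Math. Soc. 369 (2017), 2285--2310.

\bibitem[AS]{AS} V. Alekseev and J. Schneider, \emph{Images of word maps with constants on algebraic groups}, arXiv:2609.09058.

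\bibitem[Cha]{Chatterjee} P. Chatterjee, \emph{On the surjectivity of the power maps of algebraic groups in characteristic zero}, Math. Res. Lett. 9 (2002), 741--756.

\bibitem[CSUW]{CSUW} A. M. Cohen, A. Steinbach, R. Ushirobira and D. Wales, \emph{Lie algebras generated by extremal elements}, J. Algebra 236 (2001), 122--154.

\bibitem[DS]{single} \emph{Dominance and surjectivity of word maps with a single constant}, preprint, arXiv:2612.44346.

\bibitem[GKP1]{GKP} N. Gordeev, B. Kunyavski\u{\i} and E. Plotkin, \emph{Geometry of word equations in simple algebraic groups over special fields}, Russian Math. Surveys 73 (2018), 753--796.

\bibitem[GKP2]{GKP2} N. Gordeev, B. Kunyavski\u{\i} and E. Plotkin, \emph{Word maps on perfect algebraic groups}, Internat. J. Algebra Comput. 28 (2018), 1487--1515.

\bibitem[GR]{GR} M. Gerstenhaber and O. S. Rothaus, \emph{The solution of sets of equations in groups}, Proc. Nat. Acad. Sci. U.S.A. 48 (1962), 1531--1533.

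\bibitem[HLR]{HLR} C. J. Hillar, L. Levine and D. Rhea, \emph{Equations solvable by radicals in a uniquely divisible group}, Bull. Lond. Math. Soc. 45 (2013), 61--79.

\bibitem[KKP]{KKP} A. Kanel-Belov, B. Kunyavski\u{\i} and E. Plotkin, \emph{Word equations in simple groups and polynomial equations in simple algebras}, Vestnik St. Petersburg Univ. Math. 46 (2013), 3--13.

\bibitem[KMO]{KMO} A. A. Klyachko, M. A. Mikheenko and A. Yu. Olshanskii, \emph{Solvability of unimodular equations in groups and Lie algebras}, arXiv:2608.28045.

\bibitem[KT]{KT} A. Klyachko and A. Thom, \emph{New topological methods to solve equations over groups}, Algebr. Geom. Topol. 17 (2017), 331--353.

\bibitem[Pes]{Pestov} V. Pestov, \emph{Hyperlinear and sofic groups: a brief guide}, Bull. Symbolic Logic 14 (2008), 449--480.

\bibitem[Shm]{Shmelkin} A. L. Shmel'kin, \emph{Complete nilpotent groups}, Algebra i Logika 6 (1967), no. 2, 111--114.

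\bibitem[Ste]{Steinberg} R. Steinberg, \emph{On power maps in algebraic groups}, Math. Res. Lett. 10 (2003), 621--624.

\bibitem[SV]{SV} T. A. Springer and F. D. Veldkamp, \emph{Octonions, Jordan Algebras and Exceptional Groups}, Springer, 2000.

\end{thebibliography}

\end{document}
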